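\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\sym}{\mathfrak{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Stack Sorting and Real Zeros]{Stack Sorting and Real Zeros of Descent Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Br\"and\'en proved that the descent polynomial of the $r$-stack sortable permutations of $n$ letters has nonnegative coefficients in the basis $\{t^i(1+t)^{n-1-2i}\}$. B\'ona has conjectured the stronger property that all its zeros are real, and this is known for $r\le 2$ and $r\ge n-3$. We prove that, for every $\alpha>0$, the zeros are real and simple whenever $r\ge\alpha n$ and $n$ is large enough. Thus the conjecture holds for a set of pairs $(n,r)$ of density one, and for these pairs the coefficients in Br\"and\'en's expansion are positive and log-concave. The case $r=o(n)$ remains open.
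\end{abstract}
\maketitle

\section{Introduction}

We write the elements of the symmetric group $\sym_n$ as words $w=a_1a_2\cdots a_n$, and let $\des(w)$ be the number of indices $i$ with $a_i>a_{i+1}$. The \emph{descent polynomial} of a set $T\subseteq\sym_n$ is
$$
W(T;t)=\sum_{w\in T}t^{\des(w)},
$$
so that $W(\sym_n;t)$ is the Eulerian polynomial $A_n(t)$. The \emph{stack-sorting operator} $S$ of Knuth and West \cite{Knuth,West} acts on words with distinct letters. It fixes the empty word, and $S(TvR)=S(T)S(R)v$ if $v$ is the largest letter. The set of \emph{$r$-stack sortable} permutations is $\sym_n^r=\{w\in\sym_n: S^r(w)=12\cdots n\}$.

B\'ona \cite{Bona} proved that $W(\sym_n^r;t)$ is symmetric and unimodal. Using the action of Foata and Strehl, Br\"and\'en \cite{Actions} strengthened this to
\begin{equation}\label{gamma}
W(\sym_n^r;t)=\sum_{i=0}^{\lfloor (n-1)/2\rfloor}b_i(\sym_n^r)\,t^i(1+t)^{n-1-2i},\qquad b_i(\sym_n^r)\ge0,
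\end{equation}
and offered \eqref{gamma} as evidence for the following conjecture.

\begin{conjecture}[B\'ona \cite{Bona}]\label{bona}
For all $n,r\ge1$, the zeros of $W(\sym_n^r;t)$ are real.
\end{conjecture}

For $r=1$ and $r\ge n-1$ these are the Narayana and the Eulerian polynomials. Br\"and\'en \cite{Trans} settled the cases $r=2$ and $r=n-2$; see also \cite{PZhang}. Kitaev and Zhang \cite{KZ} found formulas for $r=n-3$ and $r=n-4$, and Ma \cite{Ma} recently proved the case $r=n-3$. All these results rest on explicit formulas. Defant \cite{DefantLC} has shown that the descent polynomial of a single fiber of $S$ is log-concave. For the unions of fibers $\sym_n^r$ with general $r$, even log-concavity has been open. We prove the following.

\begin{theorem}\label{main}
For every $\alpha>0$ there is an $n_0$ such that, if $n\ge n_0$ and $r\ge\alpha n$, then $W(\sym_n^r;t)$ has $n-1$ distinct negative zeros.
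\end{theorem}

By \eqref{gamma}, each zero $t\in(-1,0)$ gives a zero $t/(1+t)^2$ of $\sum_ib_i(\sym_n^r)x^i$. Newton's inequalities then give the first part of the next statement, and letting $\alpha\to0$ gives the second.

\begin{corollary}
In the range of Theorem~\ref{main}, the polynomial $\sum_ib_i(\sym_n^r)x^i$ has $\lfloor (n-1)/2\rfloor$ distinct negative zeros. Its coefficients, and those of $W(\sym_n^r;t)$, are positive and strictly log-concave. Conjecture~\ref{bona} holds for all but $o(N^2)$ of the pairs $r<n\le N$.
\end{corollary}

The proof exhibits enough points in $[-1,0)$ at which the polynomial alternates in sign. In Section~\ref{labels} we describe sortability by a rule for inserting letters. In Section~\ref{small} we treat the first $\varepsilon\sqrt n$ points, where one term of a series dominates the rest. At the other points there is a great deal of cancellation, and we show that $W(\sym_n^r;t)$ is close to a positive multiple of $A_n(t)$. Sections~\ref{random} and~\ref{cancel} contain the tools for this. In Section~\ref{reduce} we replace $\sym_n^r$ by a set defined through boundedly many right-to-left maxima, and in Section~\ref{compare} we evaluate the contribution of that set. Section~\ref{OP} discusses what is left open.

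Throughout, $0<\alpha\le1$ is fixed, $\alpha n\le r\le n$, and $n$ is large. The letters $c$ and $C$ denote positive constants which may change from line to line. They depend only on $\alpha$ and on parameters declared to be fixed.

\section{Labels and Stack Sorting}\label{labels}

The ideas of this section are close to Defant's analysis of right-to-left maxima \cite{DefantAv} and to J.~Zhang's stack-sorting tableaux \cite{JZhang}. In particular, the reduction to prefixes behind Corollary~\ref{crit} appears in \cite{JZhang}. We give proofs of what we need.

One may compute $S(w)$ by reading $w$ from left to right and pushing each letter onto a stack, after popping all smaller letters to the output. At the end the stack is emptied. A word $w=a_1\cdots a_m$ has \emph{gaps} $0,1,\ldots,m$. A new least letter placed in gap $i$ pops nothing and is popped at the next step. Hence $S$ maps the new word to $S(w)$ with the new letter in gap $\sigma_w(i)$, where $\sigma_w(i)$ is the number of letters already popped when $a_i$ has been pushed. The map $\sigma_w$ is weakly increasing, $\sigma_w(0)=0$, and $\sigma_w(i)<i$ for $i>0$.

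We may therefore follow gaps through $w,S(w),S^2(w),\ldots$. Let $\tau(i,j)$ be the number of passes after which gaps $i$ and $j$ first coincide. The \emph{label} of $a_i$ is $\tau(i-1,i)$. For example, the labels of $2134$ are $1,1,3,4$. By monotonicity, $\tau(i,j)$ is the largest label between the two gaps.

\begin{lemma}\label{insert}
Insert a new least letter $e$ into a word. Then $e$ has label $1$. The label of a letter $v$ increases by one if $v$ is to the right of $e$ and its label exceeds all labels strictly between $e$ and $v$. All other labels are unchanged.
\end{lemma}

\begin{proof}
Let $e$ be inserted in gap $a$ of $w$, and follow a gap of the new word by means of a letter $e'<e$. Both $e$ and $e'$ move through the gaps of $w,S(w),\ldots$ as above. If they are in the same gap, then $e'$ precedes $e$ after the next pass. Otherwise the next pass keeps their order. So if $e'$ starts to the left of $e$ it stays there. If it starts to the right of $e$, in gap $i\ge a$, then it is to the right of $e$ after $j$ passes exactly when $j\le\tau(a,i)$.

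This gives the claim for $e$ and the letters to its left. Let $i>a$, let $\ell$ be the old label of $a_i$, and put $D=\tau(a,i-1)$, so that $\tau(a,i)=\max(D,\ell)$. The two gaps next to $a_i$ coincide after $j$ passes if and only if $j\ge\ell$ and they are then on the same side of $e$. This first happens at $j=\ell$ if $\ell\le D$, and at $j=\ell+1$ if $\ell>D$.
\end{proof}

We build a word by inserting its letters in decreasing order. \emph{Stage} $y$ is the subword of letters greater than $y$, and $c_v(y)$ is the label of $v$ at that stage. Since $S$ commutes with deleting the least letter, $S^r(w)$ is increasing if and only if the gap into which each letter is inserted reaches gap $0$ within $r$ passes. Say that $v$ \emph{offends} if $c_v(e)>r$ for some letter $e<v$ to the right of $v$.

\begin{corollary}\label{crit}
A permutation is $r$-stack sortable if and only if no letter offends.
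\end{corollary}

At a given stage, the \emph{boundary} of $v$ is the nearest letter to its left whose label is at least that of $v$, or the left end of the word if there is none. The \emph{basin} of $v$ is the stretch after the boundary, up to and including $v$. By Lemma~\ref{insert}, the label of $v$ increases exactly when the new letter falls in its basin. We say that a word $u$ \emph{dominates} a word $R$ \emph{above} $y_0$ if, for every $y\ge y_0$, it has at least as many letters greater than $y$ as $R$ has. If this holds for all $y$, we say that $u$ dominates $R$.

\begin{lemma}\label{basin}\
\begin{enumerate}
\item[(a)] A letter in the basin of $v$ stays there at all later stages. The label of $v$ is at most the number of letters in its basin.
\item[(b)] If $Tv$ is a factor with largest letter $v$, then each letter of $T$ is inserted in the basin of $v$.
\item[(c)] The boundary of $v$, if it is a letter, is a right-to-left maximum of the prefix ending in $v$. The labels of these maxima, at all stages, are determined by the maxima and the sets of letters between them.
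\item[(d)] Let $TvR$ be a factor in which $v$ is the largest letter of $Tv$, and let $Tv$ dominate $R$ above $y$. Then at stage $y$ each label in $R$ is at most the number of letters of $R$ present, and hence at most $c_v(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u$ is in the basin of $v$, then so is the basin of $u$, and every insertion that raises the label of $u$ raises that of $v$. Also, every increase of the label of $v$ adds a letter to its basin. This gives (a). When $v$ is inserted its boundary is its left neighbor, so (b) follows from (a).

By (b), the label of a letter is smaller than that of the nearest larger letter to its right. This gives the first part of (c), and the second follows by induction over the stages.

In (d), the label of $v$ is at least the number of letters of $Tv$ present, by (b). If the basins of the letters of $R$ lie within $R$ before an insertion, then after it their labels are at most the number of letters of $R$ present. This is at most the label of $v$, so the basins still lie within $R$.
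\end{proof}

\section{The Zeros Closest to the Origin}\label{small}

Distribute the letters of $[n]$ into $k$ ordered piles, and form a permutation by listing each pile in increasing order. This is the inverse riffle shuffle \cite{BD}. A permutation with $d$ descents arises in $\binom{n+k-1-d}{n}$ ways. If $\Omega(k)$ of the $k^n$ distributions give an element of $\sym_n^r$, then
\begin{equation}\label{F}
F(t):=\frac{t\,W(\sym_n^r;t)}{(1-t)^{n+1}}=\sum_{k\ge1}\Omega(k)t^k,\qquad |t|<1.
\end{equation}
Put $\beta=r/n$. For real $k\ge1$ let $H(k)=\log k$ if $k\ge1/\beta$, and otherwise
$$
H(k)=-(k-1)\beta\log\beta-\bigl(1-(k-1)\beta\bigr)\log\bigl(1-(k-1)\beta\bigr).
$$
For integers $k$, this is the largest entropy of a distribution on $k$ points in which the first $k-1$ masses are at most $\beta$. The function $H$ is continuously differentiable and increasing, and $H''(k)\le-\alpha^2/k^2$ for $k\ne1/\beta$.

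\begin{lemma}\label{omega}
There is a $k_0\ge1/\alpha$, depending only on $\alpha$, such that:
\begin{enumerate}
\item[(a)] if $k\le k_0$, then $n^{-C}e^{nH(k)}\le\Omega(k)\le n^Ce^{nH(k)}$;
\item[(b)] if $k>k_0$, then $ck^n\le\Omega(k)\le k^n$.
\end{enumerate}
Moreover $|\sym_n^r|\ge c\,n!$.
\end{lemma}

\begin{proof}
(a) Suppose the permutation is in $\sym_n^r$. By Lemma~\ref{basin}(b) and Corollary~\ref{crit}, at most $r$ letters of a pile exceed the least letter of the later piles. Move the other letters, which are the right-to-left minima, to pile $k$. The first $k-1$ piles now have at most $r$ letters each. Since the right-to-left minima appear in increasing order, the old distribution is determined by the new one and the number of them in each pile. This gives the upper bound.

For the lower bound, give each of the first $k-1$ piles $\min(r,\lfloor n/k\rfloor)$ letters, in such a way that each of these piles dominates the next. By the hook length formula and Stirling's formula there are at least $n^{-C}e^{nH(k)}$ ways to do so. By Lemma~\ref{basin}(a),(d), the labels in these piles are at most $r$. The last pile is increasing, so no letter offends.

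(b) Let $s=\lceil4/\alpha\rceil$. If $c_1$ is small and $k_0$ is large, there are at least $c_1k^{s-1}$ compositions $k=k_1+\cdots+k_s$ with $k_1\le\alpha k/2$, $k_j-k_{j+1}\ge c_1k$ and $k_s\ge c_1k$. Each composition divides the piles into groups, and so divides the permutation into factors $w_1,\ldots,w_s$.

Distribute the letters at random. Require, for each $j<s$, that $n+1-j$ go to the last pile of group $j$, so that $w_j$ ends in its largest letter. This has probability $k^{1-s}$, and different compositions give disjoint events. Require further that, of the next largest letters, $(s-1)M$ go to the first group, then $(s-2)M$ to the second, and so on. This has probability at least $c_1^{s^2M}$. The chance that group $j+1$ later makes up a deficit of $M$ on group $j$ is at most $(1-c_1)^M$. So for a suitable constant $M$, with conditional probability at least $1/2$, each $w_j$ dominates $w_{j+1}$ and all the factors have at most $\alpha n$ letters. Then all labels are at most $r$, which proves (b).

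The last claim follows by letting $k\to\infty$, since the permutation then becomes uniform.
\end{proof}

For integers $1\le k\le(n+1)/2$ define
$$
L_k=\begin{cases}nH'(k)&\text{if }k\le k_0,\\ \pi\cot\dfrac{k\pi}{n+1}&\text{if }k>k_0,\end{cases}
\qquad t_k=-e^{-L_k}.
$$
For large $n$ we have $0>t_1>t_2>\cdots\ge-1$.

\begin{proposition}\label{first}
There is an $\varepsilon>0$ such that $(-1)^kF(t_k)>0$ for $k\le\varepsilon\sqrt n$.
\end{proposition}

\begin{proof}
We have $L_k=nH'(k)+O(1)$ for $k\le\sqrt n$. The bound on $H''$ gives
$$
H(j)-H(k)-H'(k)(j-k)\le-\frac{\alpha^2|j-k|}{8k^2}
$$
for $j=k\pm1$, and hence for all integers $j\ge1$ by concavity. By Lemma~\ref{omega},
$$
\frac{\Omega(j)|t_k|^j}{\Omega(k)|t_k|^k}\le B\exp\Bigl(-|j-k|\Bigl(\frac{\alpha^2n}{8k^2}-C\Bigr)\Bigr),
$$
where $B=C$ if $j,k>k_0$, and $B=n^C$ otherwise. In the second case $|j-k|n/k^2\ge c\sqrt n$ for $j\neq k$. So if $\varepsilon$ is small, the $k$th term of \eqref{F} outweighs all the others together.
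\end{proof}

\section{Random Words}\label{random}

From now on $L\ge0$, and
$$
\zeta=L+i\pi,\qquad t=e^{-\zeta}=-e^{-L},\qquad\Lambda=|\zeta|,\qquad\theta=\arg\zeta .
$$
Thus $\Lambda\ge\pi$, $\sin\theta=\pi/\Lambda$ and $0\le\Lambda-L\le\pi^2/\Lambda$. No constant will depend on $L$.

For a nonempty word $u$ put $d(u)=\des(u)+1$ and
$$
\wt_z(u)=\frac{e^{-zd(u)}}{(1-e^{-z})^{|u|+1}}.
$$
We may \emph{split} $u$ at its largest letter, $u=TvR$, or at its least letter, $u=BeQ$. We call $T$ and $B$ the \emph{piece}, and $R$ and $Q$ the \emph{remainder}. An empty $T$ or $Q$ is given $d=1$, and an empty $R$ or $B$ is given $d=0$. Then $d(u)$ is the sum of the values of $d$ on the two parts, and $\wt_z(u)$ is the product of their weights.

For $m\ge1$, the total weight of $\sym_m$ is
\begin{equation}\label{lip}
\Phi_m(z)=\sum_{k\ge1}k^me^{-kz}=m!\sum_{l\in\ZZ}(z+2\pi il)^{-m-1}.
\end{equation}
The second equality is Lipschitz's summation formula, and the last expression is valid for all $z\notin2\pi i\ZZ$. Let $\Phi_0(z)=e^{-z}/(1-e^{-z})$ and $\kappa_m=\Lambda^{m+1}\Phi_m(\Lambda)/m!$.

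A \emph{random word} of length $m$ on an interval has $m$ independent uniform letters from that interval. They are arranged in a pattern chosen independently, with probability proportional to $\wt_\Lambda$. Equivalently, we choose $k$ with probability proportional to $k^me^{-k\Lambda}$ and distribute the letters independently into $k$ piles. When a random word is split, the parts have lengths $j$ and $m-1-j$ with probability
\begin{equation}\label{split}
\frac{\kappa_j\kappa_{m-1-j}}{m\kappa_m},
\end{equation}
except that $\kappa_0$ is replaced by $\kappa_0+\Lambda$ for an empty part with $d=0$. Given the lengths and the splitting letter, the parts are independent random words on the portion of the interval below, or above, that letter.

Let $\rho(u)=\wt_\zeta(u)/\wt_\Lambda(u)$, and let $\omega(u)$ be the mean of $\rho$ over the random arrangements of the letters of $u$. If $|u|=m\ge1$, then $\omega(u)=\omega_m:=\Phi_m(\zeta)/\Phi_m(\Lambda)$.

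\begin{lemma}\label{est}\
\begin{enumerate}
\item[(a)] If $m\ge\Lambda^2$, then $|\kappa_m-1|\le\frac1{100}$ and $\omega_m=2\cos((m+1)\theta)+O(e^{-cm/\Lambda^2})$.
\item[(b)] $\sum_{m\le y}\kappa_m\le y+1$ for $y\ge0$.
\item[(c)] For fixed $q$ and $D$, a random word $u$ of length at most $D\Lambda^2$ has $\EE e^{qd(u)/\Lambda}\le C$.
\item[(d)] Every word $u$, empty or not, has $|\omega(u)|\le\min\{C,\exp(C|u|/\Lambda^2+Cd(u)/\Lambda)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{poles}
|\Lambda+2\pi il|^2=\Lambda^2+4\pi^2l^2,\qquad|\zeta+2\pi il|^2=\Lambda^2+4\pi^2l(l+1),
\end{equation}
and $(1+\pi^2x/\Lambda^2)^{\Lambda^2}\ge(1+x)^{\pi^2}$ for $x\ge0$. So (a) follows from \eqref{lip}. The main terms are $l=0$ for $z=\Lambda$, and $l=0,-1$ for $z=\zeta$.

If $N_x$ is a Poisson variable with mean $x$, then
\begin{equation}\label{poisson}
\kappa_m=\Lambda\sum_{k\ge1}\PP(N_{k\Lambda}=m).
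\end{equation}
The sum in (b) is therefore at most $\int_0^\infty\PP(N_x\le y)\,dx\le y+1$.

In the pile model $d(u)\le k$, and consecutive values of $k$ beyond $2m/\Lambda$ have probabilities in ratio at most $e^{-\Lambda/2}$. Hence
$$
\EE e^{ad(u)}\le\frac{e^{a(2m/\Lambda+1)}}{1-e^{-\Lambda/4}},\qquad0\le a\le\Lambda/4 .
$$
This gives (c) when $\Lambda$ is large. When $\Lambda$ is bounded, so is $m$, and (c) is trivial. Since $|\rho(u)|\le e^{\pi^2d(u)/\Lambda}$, the same argument gives (d) for $1\le m\le\Lambda^2$. For larger $m$ use (a), and for empty words use the bound on $\rho$ itself.
\end{proof}

By (a), (b) and \eqref{split}, when a random word of length $m\ge4\Lambda^2$ is split,
\begin{equation}\label{tail}
\PP(\text{a given part has length}\le y)\le C(y+\Lambda)/m,
\end{equation}
and each pair of lengths which are both at least $\Lambda^2$ has probability at least $1/(2m)$. For $0<a<1$ put $g_a(m)=\min\{1,(\Lambda^2/m)^a\}$, with $g_a(0)=1$.

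\begin{lemma}\label{chain}
Fix $a$. Split a random word repeatedly, always at the largest or always at the least letter of the remainder. Let $b_j$ and $m_j$ be the lengths of the $j$th piece and remainder, with $m_0$ the original length. Let $y\ge4\Lambda^2$, and let $\nu$ be the first $j\ge0$ with $m_j\le y$. Then
$$
\EE\sum_{j=1}^\nu\bigl(g_a(b_j)+g_a(m_j)\bigr)\le Cg_a(y).
$$
For every $A$ there is a $D$ such that $\EE\prod_{j=1}^\nu(1+Ag_a(b_j))\le2$ when $y=D\Lambda^2$.
\end{lemma}

\begin{proof}
By \eqref{tail}, the $j$th summand has conditional mean at most $Cg_a(m_{j-1})$. Each step halves the length with probability at least $c$, so the expected number of steps in each range $(2^ly,2^{l+1}y]$ is bounded. This proves the first claim.

The second follows by the argument of Khas'minskii's lemma. For large $D$, the conditional mean of the remaining part of $\sum_jAg_a(b_j)$ is at most $1/2$ at every step. So the terms of degree $p$ in the expanded product have total mean at most $2^{-p}$.
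\end{proof}

\section{A Cancellation Lemma}\label{cancel}

A product of $N$ factors $2\cos(\cdot)$ may be as large as $2^N$. We show that this loss disappears on average, even in the presence of arbitrary constraints on nested sets. The proof uses almost orthogonality in the manner of Cotlar and Stein.

\begin{lemma}\label{cot}
Place $M$ letters independently in boxes $1,\ldots,N$ with probabilities $p_1,\ldots,p_N$. Let $\mu_j$ be the number of letters in box $j$, and $V_j$ the set of letters in boxes $j+1,\ldots,N$. Let $\chi_0,\ldots,\chi_N$ be functions of modulus at most $1$, and suppose that $|\psi_j(\mu)-2\cos(\mu\theta+\varphi_j)|\le\epsilon_j$ for all $\mu\ge0$, where $\varphi_j$ is real. Then
$$
\Bigl|\EE\prod_{j=1}^N\psi_j(\mu_j)\prod_{j=0}^N\chi_j(V_j)\Bigr|\le4\prod_{j=1}^N(1+\epsilon_j)(1+x_j)^4,\qquad x_j=e^{-Mp_j\sin^2\theta/3}.
$$
\end{lemma}

\begin{proof}
We may assume that all $p_j>0$. The sets $V_0\supseteq V_1\supseteq\cdots$ form a Markov chain. Let $\mathcal H_j$ be the $L^2$-space of $V_j$. Multiplication by $\chi_j$ is a contraction of $\mathcal H_j$, so the left side is at most the product of the norms of the operators
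$$
\mathcal H_j\to\mathcal H_{j-1},\qquad f\mapsto\EE[\psi_j(\mu_j)f(V_j)\mid V_{j-1}].
$$
Let $P:\mathcal H_j\to\mathcal H_{j-1}$ be conditional expectation, and let $U_j$ be multiplication by $e^{i\theta|V_j|}$. Up to an error of norm at most $\epsilon_j$, the $j$th operator is $A+B$, where
$$
A=e^{i\varphi_j}U_{j-1}PU_j^{-1},\qquad B=e^{-i\varphi_j}U_{j-1}^{-1}PU_j .
$$
These are contractions. The norm of $AA^*+BB^*$ equals that of the block matrix $\left(\begin{smallmatrix}A^*A&A^*B\\B^*A&B^*B\end{smallmatrix}\right)$, which is at most $1+\|A^*B\|$. Expanding $(A+B)(A+B)^*$ gives
$$
\|A+B\|\le1+\|A^*B\|+\|AB^*\|=1+\|P^*U_{j-1}^{-2}P\|+\|PU_j^{-2}P^*\| .
$$

Let $1<j<N$. The last two operators are $M$th tensor powers, so consider a single letter. Let $X$ and $X'$ be the indicators that it lies in $V_{j-1}$ and in $V_j$, and let $\varrho$ be their correlation. Use orthonormal bases consisting of $1$ and the standardized indicator. Then $P=\operatorname{diag}(1,\varrho)$, and $U_{j-1}^{-2}$ is a unitary matrix whose off-diagonal entry $b$ has $|b|^2=4\sin^2\theta\,\Var X$. If $f=(f_0,f_1)$ is a unit vector and $h=U_{j-1}^{-2}Pf$, then
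$$
\|P^*h\|^2=1-(1-\varrho^2)(|f_1|^2+|h_1|^2).
$$
Also $|bf_0|\le|h_1|+|f_1|$, whence $|b|^2\le3(|f_1|^2+|h_1|^2)$. With $\ell=p_1+\cdots+p_{j-1}$, a direct computation gives
$$
(1-\varrho^2)\Var X=\frac{\ell p_j}{\ell+p_j}\ge\tfrac12\min(p_{j-1},p_j).
$$
Hence, for $M$ letters, $\|P^*U_{j-1}^{-2}P\|\le\max(x_{j-1},x_j)$. By symmetry, $\|PU_j^{-2}P^*\|\le\max(x_j,x_{j+1})$. Thus $\|A+B\|\le(1+x_{j-1})(1+x_j)^2(1+x_{j+1})$. For $j=1$ and $j=N$ we use $\|A+B\|\le2$.
\end{proof}

\section{Reduction to the First Right-to-Left Maxima}\label{reduce}

Let $w$ be a random word of length $n$ on $(0,1)$, which we identify with its pattern when convenient. Labels are those of the complete word unless a stage is named. Let $v^*$ be the leftmost letter with the largest label. By Lemma~\ref{basin}(b) it is a right-to-left maximum. We number the right-to-left maxima from the left, and define two events for each $K\ge1$:
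\begin{itemize}
\item $G_K$: none of the first $K$ right-to-left maxima has a label greater than $r$;
\item $Y_K$: the label of $v^*$ is greater than $r$, and $v^*$ either does not offend or is not among the first $K$ right-to-left maxima.
\end{itemize}
By Corollary~\ref{crit}, the events $\sym_n^r$ and $G_K$ agree outside $Y_K$.

\begin{proposition}\label{reduction}
With a constant $C$ that depends only on $\alpha$,
$$
\Bigl|F(t)-\sum_{w\in G_K}\wt_\zeta(w)\Bigr|\le C\,\Phi_n(\Lambda)\,\PP(Y_K)^{1/2}.
$$
\end{proposition}

The left side is $\Phi_n(\Lambda)\,|\EE[\rho(w)(\one_{\sym_n^r}-\one_{G_K})\one_{Y_K}]|$. Since $|\rho(w)|$ may be exponentially large, we first cut $w$ into blocks whose internal order does not affect these events.

Let $\delta=\alpha/12$. A letter is \emph{low} if it is less than $\delta$, \emph{movable} if it lies in $(2\delta,3\delta)$, and \emph{high} if it exceeds $3\delta$. Let $\mathcal V$ be the event that at most $r/2$ letters are not high. It is independent of the pattern, and $\PP(\mathcal V)\ge1/2$ by Markov's inequality.

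Splitting repeatedly at the least letter gives
$$
w=B_1e_1B_2e_2\cdots B_pe_p,
$$
where the $e_i$ are the right-to-left minima. Let $B_{p+1}$ be empty. Now split each $B_i$ repeatedly at the largest letter,
$$
B_i=R_0,\qquad R_{j-1}=T_jv_jR_j .
$$
Stop at the first $l\ge0$ for which either $R_l$ has no high letter, or both of the following hold:
\begin{enumerate}
\item[(i)] for some $1\le j\le l$, the word $R_j$ has at most $r/2$ high letters and $T_jv_j$ dominates $R_j$ above $3\delta$;
\item[(ii)] some letter of $B_{i+1}$ is larger than all letters of $R_l$.
\end{enumerate}
The letters $e_i$ and $v_1,\ldots,v_l$ are the \emph{separators}. The words $T_1,\ldots,T_l,R_l$, for all $i$, together with the empty remainder after $e_p$, are the \emph{blocks}. The \emph{cell} of $w$ is the sequence of separators together with the sets of letters in the blocks. Rearranging a block does not change the cell, and the weight of $w$ is the product of the weights of its blocks. Hence
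\begin{equation}\label{cell}
\EE[\rho(w)\mid\text{cell}]=\prod_{b}\omega(b),
\end{equation}
where $b$ runs over the blocks. A \emph{head} is a high separator $v$ with $c_v(3\delta)>r/2$.

\begin{lemma}\label{heads}
Suppose that $\mathcal V$ holds.
\begin{enumerate}
\item[(a)] The cell determines the heads and their labels at all stages.
\item[(b)] If some letter offends, then some head offends. Every right-to-left maximum of $w$ with label greater than $r$ is a head.
\item[(c)] The separators and the subword of high letters determine a division of $w$ into at most $2/\alpha+1$ \emph{regions}, with each cut immediately after a head, having the following properties. After stage $3\delta$, the label of a head depends only on the regions into which the later letters fall, and on which of those in its own region fall to its right. If the label of $v^*$ exceeds $r$, then $v^*$ is the last letter of a region.
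\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $B_i$ is nonempty, then no letter is ever inserted in the basin of $e_i$, so its label stays $1$. Let $v$ be any other high separator, and let $u$ be a right-to-left maximum of the prefix ending in $v$. Then $u$ is high. It does not lie in a block $T_j$, since $v_j$ is larger. If it lay in the last block $R_l$ of some $B_i$, then (ii) would hold. The largest letter of $B_{i+1}$ would then be larger than $u$ and would belong to the prefix, which is impossible. So $u$ is a separator, and (a) follows from Lemma~\ref{basin}(c). The same argument shows that all high right-to-left maxima of $w$ are separators.

(b) At most $r/2$ letters are inserted after stage $3\delta$. So a letter whose label ever exceeds $r$ is high and has label greater than $r/2$ at stage $3\delta$. This proves the second claim. If $u$ offends, then $u$ lies in some $B_i$ and $c_u(e_i)>r$. By (i) and Lemma~\ref{basin}(d), it does not lie in the last block of $B_i$. If it lies in $T_j$, then $v_j$ offends too, by Lemma~\ref{basin}(b).

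(c) At stage $3\delta$ the boundary of a head is a head or the left end, by the proof of (a). Call a head \emph{primary} if its basin at that stage contains no other head. These basins are disjoint and have more than $r/2$ letters each, so there are fewer than $2/\alpha$ primary heads. Cut $w$ after the last head, and after each head for which the next head is primary.

The basin of a primary head starts at the beginning of its region, and the basin of any other head contains that of the preceding head. By Lemma~\ref{basin}(a), from stage $3\delta$ on, the basin of a head contains the whole part of its region to its left. Consequently the boundary of a head is always the last letter of an earlier region, or the left end. The claim about labels follows by induction over the stages. Finally, $v^*$ lies in the basin of no other letter, so if it is a head, it ends its region.
\end{proof}

Call $B_i$ and its blocks \emph{regular} if $e_i$ is low. A block is \emph{active} if it is regular and has at least $\Lambda^2$ letters that are not movable. For any word $u$, let $s(u)$ be the smaller of the number of its movable letters and the number of its other letters. Put
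$$
\epsilon(u)=C_0e^{-c_0s(u)/\Lambda^2},
$$
where $c_0$ is a sufficiently small and $C_0$ a sufficiently large absolute constant. Define
$$
Z=\prod_bz(b),\qquad z(b)=\begin{cases}1+\epsilon(b)&\text{if $b$ is active,}\\|\omega(b)|&\text{otherwise.}\end{cases}
$$

\begin{lemma}\label{moment}
$\EE Z^2\le C$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{reduction}]
Let $X$ be either $\sym_n^r$ or $G_K$. We may condition on $\mathcal V$, which is independent of the pattern. By Lemma~\ref{heads}, the events $X$ and $Y_K$ are then determined by the cell, so by \eqref{cell} we may replace $\rho(w)$ by $\prod_b\omega(b)$.

Generate $w$ by the pile model, and call a letter \emph{free} if it is movable and lies in an active block. Let $\mathcal F$ record the set of letters, the number of piles, the pile of each letter that is not free, and the region of each free letter.

The decomposition of a regular $B_i$ depends only on the low right-to-left minima and the high letters. So moving free letters between active blocks changes neither the separators, the heads, the regions, nor the set of active blocks. The separators next to an active block are low or high. Hence a movable letter lies in this block exactly when its pile lies in a certain interval, which is the same for all movable letters. It follows that, given $\mathcal F$, the free letters are independent, and those of each region are identically distributed over its active blocks.

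By Lemma~\ref{heads}, $Y_K$ is determined by $\mathcal F$. Also, $\one_X$ is a product of one factor for each head, and that factor depends only on the set of free letters in the same region to the right of the head. An active block with $h$ other letters and $\mu$ free ones has
$$
\omega_{h+\mu}=2\cos((h+\mu+1)\theta)+O(e^{-ch/\Lambda^2}).
$$
We apply Lemma~\ref{cot} in each of the at most $2/\alpha+1$ regions. Since $\sin\theta=\pi/\Lambda$, this gives
$$
\Bigl|\EE\Bigl[\one_X\prod_{b\text{ active}}\omega(b)\Bigm|\mathcal F\Bigr]\Bigr|\le C\prod_{b\text{ active}}\bigl(1+C'e^{-ch_b/\Lambda^2}\bigr)\bigl(1+e^{-\EE[\mu_b\mid\mathcal F]/\Lambda^2}\bigr)^4,
$$
with $c$ and $C'$ absolute. The product is a convex function of the vector of conditional means, being the exponential of a convex function. By Jensen's inequality it is at most $\EE[\prod_{b\text{ active}}z(b)\mid\mathcal F]$. The factors of the other blocks are determined by $\mathcal F$. Therefore
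$$
\bigl|\EE[\rho(w)\one_X\one_{Y_K}]\bigr|\le C\,\EE[Z\one_{Y_K}\mid\mathcal V]\le2C\,\EE[Z\one_{Y_K}],
$$
and we conclude by the Cauchy--Schwarz inequality and Lemma~\ref{moment}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{moment}]
By Lemma~\ref{est}(d), every block has $z(b)\le C$, and every regular block has $z(b)\le1+\epsilon(b)$. Moreover, if $u$ is a remainder in one of our splittings, then the product of the $z(b)$ over any set of blocks into which $u$ is divided is at most
\begin{equation}\label{crude}
\exp\bigl(C|u|/\Lambda^2+Cd(u)/\Lambda\bigr).
\end{equation}
By Lemma~\ref{est}(c), each moment of \eqref{crude} is bounded if $|u|\le D\Lambda^2$ with $D$ fixed.

Let $Q$ be the part of $w$ after its last low letter, or all of $w$ if there is none. Write $Z=Z'Z''$, where $Z''$ comes from the blocks in $Q$ and $Z'$ from the regular blocks. It suffices to bound the fourth moments of $Z'$ and $Z''$.

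\smallskip
\emph{Step 1: the blocks in $Q$.} Given $|Q|=m$, the pattern of $Q$ is that of a random word. If $0<m<n$, then $Q$ has no low letter and is preceded by an ascent, so
$$
\PP(|Q|=m)\le e^\Lambda\binom nm\frac{\Phi_m(\Lambda)\Phi_{n-m}(\Lambda)}{\Phi_n(\Lambda)}(1-\delta)^m=\frac{e^\Lambda\kappa_m\kappa_{n-m}}{\Lambda\kappa_n}(1-\delta)^m .
$$
Also $\PP(|Q|=n)=(1-\delta)^n$. By Lemma~\ref{est}(a),(b) there is a constant $D$ such that $\PP(|Q|=m)\le Ce^{-\delta m/2}$ for $m\ge D\Lambda^2$. Smaller $m$ are covered by \eqref{crude}, so it is enough to show that
$$
\EE[(Z'')^4\mid|Q|=m]\le Ce^{\delta m/4}.
$$
If $\Lambda$ exceeds a suitable constant $\Lambda_0$, this follows from \eqref{crude}, since $d(Q)\le m+1$.

Let $\Lambda\le\Lambda_0$. Split $Q$ at all its right-to-left minima, and split each piece at all its right-to-left maxima. If this takes $N$ splits, then $Z''\le C^{N+1}$. Each probability \eqref{split} is now at most $C$ times its value $1/m$ for a uniform permutation. So it suffices to bound $\EE y^N$ for a uniform permutation of length $m$ and a constant $y$. These means have the generating function
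$$
\exp\Bigl(y\int_0^x(1-\xi)^{-y}\,d\xi\Bigr),
$$
which converges for $|x|<1$. Hence they grow subexponentially, as required.

\smallskip
\emph{Step 2: one regular $B_i$.} Condition on all the letters $e_i$ and all the lengths $b_i=|B_i|$. The $B_i$ are then independent random words on the intervals $(e_i,1)$. Let $Z_i$ be the product of $z(b)$ over the blocks of $B_i$ if $B_i$ is regular, and $1$ otherwise. It depends only on $B_i$ and $B_{i+1}$. We claim that there is an $a\in(0,1)$ such that, for each fixed $q\ge1$,
\begin{equation}\label{one}
\EE Z_i^q\le1+C\bigl(g_a(b_i)+g_a(b_{i+1})\bigr).
\end{equation}

Let $B_i$ be regular, and continue to split it at the largest letter regardless of the stopping rule. Given their lengths and $v_j$, the words $T_j$ and $R_j$ are independent random words on $(e_i,v_j)$. If $v_j$ is high, each of their letters is movable with probability at least $\delta$, and not movable with probability at least $\delta$. So if $u$ is one of these words, or $B_i$ itself, then
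\begin{equation}\label{eps}
\EE[\epsilon(u)\mid|u|]\le Ce^{-c|u|/\Lambda^2}\le Cg_{1/2}(|u|).
\end{equation}
Let $R_\nu$ be the first remainder of length at most $D\Lambda^2$. Then $Z_i$ is at most $C$ times the product of \eqref{crude} for $u=R_\nu$ and the factors $1+\epsilon(T_j)$ with $j\le\nu$ and $v_j$ high. Taking $D$ large, we see from \eqref{eps} and Lemma~\ref{chain} that every moment of $Z_i$ is bounded.

We may therefore assume that $x=\min(b_i,b_{i+1})/\Lambda^2$ exceeds a large constant. Put $y=\Lambda^2\sqrt x$, and now let $R_\nu$ be the first remainder of length at most $y$. We show that the splitting of $B_i$ is unlikely to go beyond step $\nu$.

The letters of $R_\nu$ are stochastically smaller than those of $B_{i+1}$. So (ii) fails for $l=\nu$ with probability at most $y/b_{i+1}\le x^{-1/2}$.

Call step $j$ \emph{good} if $|R_j|\le\alpha|R_{j-1}|/4$ and $T_jv_j$ dominates $R_j$. A good step implies (i). By the lower bound following \eqref{tail} and the ballot theorem, each step $j\le\nu$ is good with conditional probability at least $c$. By \eqref{tail}, the ratio $\xi_j=|R_{j-1}|/\max(|R_j|,y)\ge1$ has $\EE\xi_j^{1/2}\le C$, conditionally on the earlier steps. So for a small constant $a'>0$,
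$$
\EE\bigl[\xi_j^{a'}\one_{\{\text{step $j$ is not good}\}}\bigr]\le C^{2a'}-c\le1 .
$$
The product of these variables over $j\le\nu$ thus has mean at most $1$. Since $\xi_1\cdots\xi_\nu=b_i/y\ge\sqrt x$, the probability that no step $j\le\nu$ is good is at most $x^{-a'/2}$.

Let $\Sigma$ be the sum of $\epsilon(B_i)$ and of $\epsilon(T_j)+\epsilon(R_j)$ over those $j\le\nu$ for which $v_j$ is high. By \eqref{eps} and Lemma~\ref{chain}, $\EE\Sigma\le Cx^{-1/4}$. If the splitting stops by step $\nu$ and $\Sigma\le1$, then $Z_i^q\le e^{q\Sigma}\le1+C\Sigma$. The complementary event has probability at most $Cx^{-c}$, with $c$ independent of $q$. On it we use the Cauchy--Schwarz inequality and the bounded moments of $Z_i$. This proves \eqref{one}.

\smallskip
\emph{Step 3: all regular blocks.} Given the $e_i$ and $b_i$, the $Z_i$ with odd indices are independent, and so are those with even indices. Let $Q_\nu$ be the first remainder of length at most $D\Lambda^2$ when $w$ is split repeatedly at the least letter. By the Cauchy--Schwarz inequality and \eqref{one} with $q=16$,
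$$
\EE\prod_{i\le\nu}Z_i^8\le C\,\EE\prod_{i\le\nu}\bigl(1+Cg_a(b_i)\bigr).
$$
For large $D$ this is bounded, by Lemma~\ref{chain}. The rest of $Z'$ is at most \eqref{crude} for $u=Q_\nu$. One more application of the Cauchy--Schwarz inequality gives $\EE(Z')^4\le C$.
\end{proof}

\section{Comparison with the Eulerian Polynomials}\label{compare}

Note that $\Phi_n(\zeta)=tA_n(t)/(1-t)^{n+1}$.

\begin{theorem}\label{asym}
Fix $A>0$. As $n\to\infty$, uniformly for $\alpha n\le r\le n$ and $0\le L\le A\sqrt n$,
$$
F(t)=\frac{|\sym_n^r|}{n!}\,\Phi_n(\zeta)+o\Bigl(\frac{n!}{\Lambda^{n+1}}\Bigr).
$$
\end{theorem}

It is enough to prove this along sequences for which $r/n$ has a limit, which we again call $\beta$. Let $\PP_0$ be the uniform measure on $\sym_n$. Fix $K$ and $\eta>0$, and split $w$ at the largest letter $K$ times:
$$
w=T_1v_1\cdots T_Kv_KT_{K+1},\qquad\lambda_j=|T_j| .
$$
Let $M_\eta$ be the event that this is possible and that all $\lambda_j\ge\eta n$. Let $\bar v$ be the leftmost of $v_1,\ldots,v_K$ with the largest label among them. Let $X_K$ be the event that some $T_jv_j$ dominates everything after it, and that either $G_K$ holds or $\bar v$ offends. On $X_K$ we have $\bar v=v^*$ by Lemma~\ref{basin}(d), so $X_K$ is disjoint from $Y_K$. By Lemma~\ref{basin}(c), both $G_K$ and $X_K$ depend only on the $v_j$ and the sets of letters in the $T_j$.

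\begin{lemma}\label{limit}
For almost every $u$ in the open simplex $u_1+\cdots+u_{K+1}=1$, the following holds. As $\lambda/n\to u$, the probabilities $\PP_0(G_K\mid\lambda)$ and $\PP_0(X_K\mid\lambda)$ converge, and the conditional probability that $G_K$ fails while $\bar v$ does not offend tends to $0$.
\end{lemma}

\begin{proof}
Assume that the subset sums of $u$ are distinct, and that no sum of some of $u_1,\ldots,u_K$ equals $\beta$. Read the letters in decreasing order, and record for each the index of the factor $T_jv_j$, or $T_{K+1}$, that contains it. The record is a uniform arrangement with prescribed multiplicities, conditioned on the first occurrences being in increasing order. That event has probability bounded below. So the initial segments of the record converge in distribution. Moreover, given $\gamma>0$, the frequency of each $j$ among the first $m$ terms is within $\gamma$ of $u_j$ for all $m\ge M$, except with a probability that tends to $0$ as $M\to\infty$, uniformly for large $n$. Suppose that this is the case.

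The maximal basins among those of $v_1,\ldots,v_K$ divide $[K]$ into intervals, which we call groups. The \emph{mass} of a group is the sum of its $u_j$, and its label is that of its last $v_j$. A letter falling in a group raises its label by one. The labels weakly decrease from left to right, and a group merges with those on its left whose labels it passes. Fewer than $K$ merges occur.

If there is no merge between the $m$th and the $m'$th letter, where $m\ge M$, then a group of mass $U$ has label within $m+K\gamma m'$ of $Um'$. Take $\gamma$ small and $D$ large in terms of $u$. If there is no merge between $m$ and $Dm$, then the masses decrease from left to right, and the same estimate rules out any later merge. So there is no merge after $D^{K+1}M$ letters.

The final groups are thus determined by an initial segment of the record. So is the truth of each domination in the definition of $X_K$. If the first group has mass $U$, then $\bar v$ has label $Un+o(n)$. If $U<\beta$, then $G_K$ holds. If $U>\beta$, then the label of $\bar v$ exceeds $r$ before the last $(U-\beta)n/2$ letters are inserted. With probability tending to $1$, one of these lies in $T_{K+1}$, and then $\bar v$ offends. Letting $M\to\infty$ proves the lemma.
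\end{proof}

\begin{proof}[Proof of Theorem~\ref{asym}]
Let $z$ be $\zeta$ or $\Lambda$, and put $z_l=\Lambda/(z+2\pi il)$. Since $\Lambda^2\le Cn$, it follows from \eqref{poles} that
\begin{equation}\label{zl}
|z_l|\le1,\qquad|z_l|^{m+1}\le C/(1+l^2)\quad\text{for }m\ge\eta n .
\end{equation}
In particular $\kappa_n$ and $\Lambda^{n+1}|\Phi_n(\zeta)|/n!$ are bounded, in terms of $A$ alone. Also $\kappa_n\ge c$. This is Lemma~\ref{est}(a) if $\Lambda^2\le n$, and otherwise it follows from \eqref{poisson} by keeping one term with $|k\Lambda-n|\le\Lambda$.

Let $X$ be $G_K$, $X_K$ or the sure event. Summing over the arrangements of each $T_j$ and using \eqref{lip}, we get
$$
\frac{\Lambda^{n+1}}{n!}\sum_{w\in X\cap M_\eta}\wt_z(w)=\sum_{l_1,\ldots,l_{K+1}}\ \sum_\lambda\PP_0(\lambda)\,\PP_0(X\mid\lambda)\prod_{j=1}^{K+1}z_{l_j}^{\lambda_j+1},
$$
where all $\lambda_j\ge\eta n$. Here $1/\PP_0(\lambda)$ is the product of the lengths of the $K$ words that are split. The terms with $l_1=\cdots=l_{K+1}$ sum to $\PP_0(X\cap M_\eta)\Lambda^{n+1}\Phi_n(z)/n!$.

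We claim that the other terms sum to $o(1)$. By \eqref{zl} it suffices to treat one fixed tuple, with $l_j\ne l_{K+1}$ say. By Lemma~\ref{limit}, $n^K\PP_0(\lambda)\PP_0(X\mid\lambda)$, viewed as a step function of $(\lambda_1,\ldots,\lambda_K)/n$, converges boundedly almost everywhere, and hence in $L^1$. We may therefore replace it by the indicator of a box. The sum over $\lambda_j$ is then a geometric progression with terms of modulus at most $1$, whose ratio $z_{l_j}/z_{l_{K+1}}$ is at distance at least $c/\Lambda$ from $1$. So it is $O(\sqrt n)$, which proves the claim. Thus
\begin{equation}\label{RL}
\sum_{w\in X\cap M_\eta}\wt_z(w)=\PP_0(X\cap M_\eta)\,\Phi_n(z)+o\Bigl(\frac{n!}{\Lambda^{n+1}}\Bigr).
\end{equation}

Taking $z=\Lambda$ gives $\PP(X\cap M_\eta)=\PP_0(X\cap M_\eta)+o(1)$. Now $\PP_0(M_\eta)\to1$ as $n\to\infty$ and then $\eta\to0$, so the same holds for $\PP(M_\eta)$. Under $\PP_0$, each split produces a dominating $T_jv_j$ with conditional probability at least an absolute constant $c_2$, by the ballot theorem. Together with Lemma~\ref{limit}, this shows that
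$$
\limsup_{n\to\infty}\PP_0(Y_K)\le(1-c_2)^K,\qquad\limsup_{n\to\infty}\PP(Y_K)\le(1-c_2)^K .
$$

The event $G_K\setminus M_\eta$ is unchanged by rearranging the at most $K+1$ parts obtained by splitting $K$ times, or as often as possible. By Lemma~\ref{est}(d), its total $\zeta$-weight has modulus at most $C^{K+1}\Phi_n(\Lambda)(1-\PP(M_\eta))$. Combine this with \eqref{RL} for $z=\zeta$ and $X=G_K$, and let $\eta\to0$. We obtain
$$
\sum_{w\in G_K}\wt_\zeta(w)=\PP_0(G_K)\,\Phi_n(\zeta)+o\Bigl(\frac{n!}{\Lambda^{n+1}}\Bigr).
$$
Since $|\PP_0(G_K)-\PP_0(\sym_n^r)|\le\PP_0(Y_K)$, Proposition~\ref{reduction} now gives
$$
\limsup_{n\to\infty}\frac{\Lambda^{n+1}}{n!}\bigl|F(t)-\PP_0(\sym_n^r)\Phi_n(\zeta)\bigr|\le C(1-c_2)^{K/2},
$$
with $C$ independent of $K$. Let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\alpha\le1$ and $r\le n$. We show that $(-1)^kF(t_k)>0$ for $1\le k\le(n+1)/2$. By Proposition~\ref{first} we may assume that $k>\varepsilon\sqrt n$. Take $L=L_k$. Then $L\le2\sqrt n/\varepsilon$ and $\theta=k\pi/(n+1)$.

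Consider the sum
$$
\frac{\Lambda^{n+1}\Phi_n(\zeta)}{n!}=\sum_{l\in\ZZ}z_l^{n+1},\qquad z_l=\frac{\Lambda}{\zeta+2\pi il}.
$$
The terms $l=0,-1$ contribute $2(-1)^k$. If $\Lambda\le n^{2/5}$, the others contribute $o(1)$, as in Lemma~\ref{est}(a). If $\Lambda>n^{2/5}$, then for each fixed $l$,
$$
(n+1)\arg(\zeta+2\pi il)=(n+1)\bigl((2l+1)\theta+O(\Lambda^{-3})\bigr)=(2l+1)k\pi+o(1).
$$
So, up to $o(1)$, each term has the sign $(-1)^k$, and the tails are uniformly small by \eqref{zl}. In both cases $(-1)^k\Lambda^{n+1}\Phi_n(\zeta)/n!\ge2-o(1)$. Since $|\sym_n^r|\ge c\,n!$ by Lemma~\ref{omega}, Theorem~\ref{asym} gives $(-1)^kF(t_k)>0$.

Hence $W(\sym_n^r;t)$ has at least $\lfloor(n-1)/2\rfloor$ distinct zeros in $(-1,0)$. By \eqref{gamma} their reciprocals are zeros too, and so is $-1$ when $n$ is even. This accounts for $n-1$ distinct zeros of a polynomial of degree $n-1$.
\end{proof}

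\section{Further Directions and Open Problems}\label{OP}

We have not settled Conjecture~\ref{bona}. A diagonal argument extends Theorem~\ref{main} to $r\ge r_0(n)$ for some function $r_0(n)=o(n)$. However, the proof gives no explicit $r_0$ or $n_0$, and it says nothing about a fixed $r\ge3$. The hypothesis $r\ge\alpha n$ is used in an essential way twice: it bounds the number of regions in Lemma~\ref{heads}, and it keeps the main term in Theorem~\ref{asym} from being too small. An effective version, valid say for $r\ge n^{1-c}$, would be a natural next step.

It is not clear that the conjecture should be expected when $n$ is much larger than $r$. The following reasoning is only a heuristic. Let $r$ be large, let $n$ be a high power of $r$, and weight $\sym_n^r$ by $y^{r\des(w)}$ with $1/2<y<2/3$. A typical permutation then appears to consist, away from its right end, of factors of length about $r$ with exactly two descents each. If so, the variance of $\des$ is large while its parity is decided near the end of the word. Any bias in that parity would contradict real-rootedness. We have not been able to prove that such a bias exists.

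\end{document}
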